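\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\title{A short proof of a theorem on Artinian algebras and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\artin}{\mathbf{artin}}
\newcommand{\fr}{\mathbf{fr}}

\begin{document}

\begin{abstract}
An algebra is Artinian if its subalgebras satisfy the descending chain condition. Corson and Shelah settled questions of Ol'shanskii and J\'onsson by showing that Artinian algebras occur at the same cardinals as algebras without infinite free subsets. We prove this from the definitions in half a page: one round of Skolem functions makes any algebra without infinite free subsets Artinian. We also shorten the passage from algebras to groups.
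\end{abstract}

\maketitle

\section{Introduction}

A group is called \emph{Artinian} if it has no infinite strictly descending sequence of subgroups. Countably infinite examples include the quasicyclic groups and Ol'shanskii's Tarski monsters \cite{Ol}, and an uncountable example is due to Obraztsov \cite{Obr1}. The same definition applies to an \emph{algebra} $\mathbb{M} = (M, \mathcal{F})$, that is, a set $M$ equipped with a family $\mathcal{F}$ of finitary operations, called its \emph{signature}. Ol'shanskii asked whether the cardinalities of Artinian groups are unbounded \cite[Problem 15.70]{KhMaz}. Earlier, J\'onsson had asked for the possible cardinalities of Artinian algebras of finite signature (see \cite{Wh}).

Corson and Shelah \cite{CS} reduced both questions to the free subset problem \cite{Dev}. A subset of an algebra is \emph{free} if none of its elements lies in the subalgebra generated by the others. Fix an infinite cardinal $\lambda$ and consider algebras with at most $\lambda$ operations. Let $\artin(\lambda)$ be the least cardinality at which none of them is Artinian, and let $\fr(\lambda)$ be the least cardinality at which all of them have an infinite free subset. In each case the value is $\infty$ if there is no such cardinality. Our purpose is to give a short proof of the central theorem of \cite{CS}.

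\begin{bigtheorem}\label{main}
The equality $\fr(\lambda) = \artin(\lambda)$ holds for all infinite cardinals $\lambda$.
\end{bigtheorem}

The proof in \cite[\S 3]{CS} studies the cardinal $\kappa = \artin(\lambda)$. It shows that $\kappa$ is unchanged when $\lambda$ is increased to any cardinal below $\kappa$, and then that $\kappa$ has countable cofinality or is weakly inaccessible. These two cases receive separate arguments, the second using a tower of $\aleph_1$ expansions and a minimal counterexample. Theorem \ref{main} also appears, in other language, in earlier work of Shelah, as the equivalence of the properties $\mathrm{IND}^0$ and $\mathrm{IND}^1$ \cite[Observation 2.5(5)]{Sh2}. There too it comes after an analysis of the least cardinal, with the same dichotomy.

We work instead with a single algebra having no infinite free subset, and make it Artinian by adding Skolem functions once (Proposition \ref{expansion}). The cardinality of the algebra plays no role, and no outside result is used. The closest earlier argument is the countable cofinality case \cite[Lemma 3.9]{CS}, from which we take two ideas: choosing least elements along a descending chain, and adding functions which recover the parameters of a dependence. (Skolem functions and minimal choices are also a familiar means of improving a given free set; compare \cite[\S 1]{Koepke}.) In \cite[Lemma 3.9]{CS} the parameters are bounded by the terms of a cofinal sequence of cardinals, each carrying its own Artinian algebra. The new point is to bound them by the dependent element itself. This removes the auxiliary algebras, the iterated expansions, the dichotomy and the whole inaccessible case.

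The connection with groups is made by a second theorem of \cite{CS}.

\begin{bigtheorem}\label{groups}
Let $\kappa$ be an infinite cardinal and $m$ a sufficiently large odd integer.
\begin{enumerate}
\item A simple Artinian group of exponent $m$ and cardinality $\kappa$ exists if and only if an Artinian algebra of countable signature and cardinality $\kappa$ exists.
\item If some Artinian group has cardinality $\kappa$, then some Artinian group has cardinality $\kappa^+$. In particular every $\aleph_n$ with $n < \omega$ is the cardinality of an Artinian group.
\end{enumerate}
\end{bigtheorem}

For this theorem we rely, as \cite{CS} does, on an embedding theorem of Obraztsov \cite{Obr2}, and we keep the construction of the group from \cite{C, CS}. What we shorten is the check that the group is Artinian, where a conjugacy invariant replaces the recursive conjugation of a chain of subgroups. Part (2) uses a construction of Whaley \cite{Wh}.

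Known results on free subsets, due to Shelah \cite{Sh1}, Koepke \cite{Koepke}, and Devlin and Paris \cite{DevPar}, then give the answer to Ol'shanskii's question found in \cite{CS}.

\begin{bigtheorem}\label{negative}
Over ZFC, the statement that every Artinian group has cardinality below $\aleph_{\omega}$ is equiconsistent with the existence of a measurable cardinal.
\end{bigtheorem}

\begin{bigtheorem}\label{positive}
If ZFC is consistent, then it is consistent with the statement that every nonzero cardinal is the cardinality of an Artinian group.
\end{bigtheorem}

Section \ref{secmain} contains the entire proof of Theorem \ref{main}. Groups are treated in Section \ref{secgroups}, and the consistency statements are deduced in Section \ref{secconsistency}.

\section{Proof of Theorem \ref{main}}\label{secmain}

We first fix terminology and record a fact about well-ordered sets.

\begin{notation}
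A subalgebra of $\mathbb{M} = (M, \mathcal{F})$ is a subset of $M$, possibly empty, which is closed under $\mathcal{F}$. The subalgebra generated by $X$ is denoted $\cl_{\mathbb{M}}(X)$. A \emph{term operation} of $\mathbb{M}$ is an operation obtained by composition from $\mathcal{F}$ and the coordinate projections. Thus $\cl_{\mathbb{M}}(X)$ is the set of values of term operations at tuples from $X$. If $\lambda$ is infinite and $|\mathcal{F}| \leq \lambda$, there are at most $\lambda$ term operations.
\end{notation}

\begin{lemma}\label{chain}
Every infinite strictly descending sequence of subsets of a well-ordered set has a subsequence $M_0 \supsetneq M_1 \supsetneq \cdots$ for which the elements $x_n = \min(M_n \setminus M_{n+1})$ satisfy $x_0 < x_1 < \cdots$.
\end{lemma}

\begin{proof}
Write the given sequence as $\{M_n\}_{n < \omega}$, let $N$ be its intersection, and put $x_n = \min(M_n \setminus N)$. Each $x_n$ belongs to only finitely many of the sets. So after passing to a subsequence, which leaves $N$ unchanged, we have $x_n \notin M_{n+1}$ for all $n$. Then $x_n = \min(M_n \setminus M_{n+1})$. Also $x_n < x_{n+1}$, because $x_{n+1}$ is another element of $M_n \setminus N$.
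\end{proof}

\begin{proposition}\label{expansion}
Let $\lambda$ be an infinite cardinal and let $\mathbb{M} = (M, \mathcal{F})$ be an algebra with $|\mathcal{F}| \leq \lambda$ and no infinite free subset. Then $(M, \mathcal{F}^*)$ is Artinian for some $\mathcal{F}^* \supseteq \mathcal{F}$ with $|\mathcal{F}^*| \leq \lambda$.
\end{proposition}

\begin{proof}
Well-order $M$. For all $k, \ell < \omega$ and each term operation $t: M^k \times M^{\ell} \rightarrow M$ of $\mathbb{M}$, choose a function $s_{t,k}: M \times M^{\ell} \rightarrow M^k$ such that, for all $x \in M$ and $\bar{z} \in M^{\ell}$,
\begin{enumerate}
\item[$(*)$] if the equation $x = t(\bar{y}, \bar{z})$ has a solution $\bar{y}$ whose entries are all less than $x$, then $s_{t,k}(x, \bar{z})$ is such a solution.
\end{enumerate}
Let $\mathcal{F}^*$ consist of $\mathcal{F}$ and the coordinate functions of all the $s_{t,k}$. Then $|\mathcal{F}^*| \leq \lambda$.

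Suppose that $(M, \mathcal{F}^*)$ has subalgebras $M_0 \supsetneq M_1 \supsetneq \cdots$. By Lemma \ref{chain} we may assume that the elements $x_n = \min(M_n \setminus M_{n+1})$ strictly increase. They do not form a free subset of $\mathbb{M}$, so there are $n < r < \omega$ and a term operation $t$ of $\mathbb{M}$ with
\[
x_n = t(x_0, \ldots, x_{n-1}, \bar{z}), \qquad \text{where } \bar{z} = (x_{n+1}, \ldots, x_r).
\]
Put $\bar{y} = s_{t,n}(x_n, \bar{z})$, the empty tuple if $n = 0$. By $(*)$ we have $x_n = t(\bar{y}, \bar{z})$, and the entries of $\bar{y}$ are less than $x_n$. These entries lie in $M_n$, since $M_n$ contains $x_n, \ldots, x_r$ and is closed under $\mathcal{F}^*$. By the minimality of $x_n$ they lie in $M_{n+1}$. So do the entries of $\bar{z}$, and hence $x_n = t(\bar{y}, \bar{z}) \in M_{n+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If distinct elements $a_0, a_1, \ldots$ form a free subset of $\mathbb{M}$, then the subalgebras $\cl_{\mathbb{M}}(\{a_k \mid k \geq n\})$ strictly descend. So an Artinian algebra has no infinite free subset. Together with Proposition \ref{expansion}, this shows that a set carries an Artinian algebra with at most $\lambda$ operations exactly when it carries an algebra with at most $\lambda$ operations and no infinite free subset. Therefore $\fr(\lambda) = \artin(\lambda)$, the value $\infty$ included.
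\end{proof}

Adding operations cannot be avoided in Proposition \ref{expansion}: the group $\mathbb{Z}$ has no infinite free subset and is not Artinian.

\section{Proof of Theorem \ref{groups}}\label{secgroups}

We state Obraztsov's theorem only for finite cyclic factors.

\begin{notation}
Let $\kappa$ be an infinite cardinal, and let $G_{\alpha} = \langle z_{\alpha} \rangle$, for $\alpha < \kappa$, be cyclic groups of order $m$, any two of which share only the identity. For $A \subseteq \kappa$ put $\Omega_A = \bigcup_{\alpha \in A} (G_{\alpha} \setminus \{1\})$, and let $\Omega = \Omega_{\kappa}$. For $X \subseteq \Omega$ put $\supp(X) = \{\alpha < \kappa \mid X \cap G_{\alpha} \neq \emptyset\}$.
\end{notation}

\begin{definition}\label{generating}
A function $f$ from the nonempty subsets of $\Omega$ to the subsets of $\Omega$ is \emph{generating} if
\begin{enumerate}[(a)]
\item $f(X) = \langle X \rangle \setminus \{1\}$ when $|\supp(X)| = 1$;
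\item when $X$ is finite and $|\supp(X)| \geq 2$, the set $f(X)$ is countable, includes $X$, and includes $f(Z)$ for every finite nonempty $Z \subseteq f(X)$;
\item when $X$ is infinite, $f(X)$ is the union of the sets $f(Z)$ over all finite nonempty $Z \subseteq X$.
\end{enumerate}
\end{definition}

The next statement is contained in \cite[Theorem A]{Obr2}, which is quoted more fully in \cite[\S 2]{CS}. Clauses (iii) and (iv) are its membership and conjugacy clauses, applied to a word of one letter.

\begin{proposition}[Obraztsov]\label{embedding}
Let $m$ be a sufficiently large odd integer and let $f$ be generating. There is a simple group $G$ which contains the $G_{\alpha}$ as subgroups with pairwise trivial intersections, is generated by $\Omega$, and has the following properties.
\begin{enumerate}[(i)]
\item $g^m = 1$ for all $g \in G$.
\item Every noncyclic subgroup is conjugate to $\langle f(X) \rangle$ for some nonempty $X \subseteq \Omega$.
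\item $\langle f(X) \rangle \cap \Omega = f(X)$ for every nonempty $X \subseteq \Omega$.
\item Let $H = \langle f(X) \rangle$, let $W$ be a word over $\Omega$, and let $a \in \Omega \cap W^{-1}HW$. Suppose that no shorter word represents an element of $HW$, or an element of $G_{\beta}W$ for any $\beta$ with $G_{\beta} \cap H \neq \{1\}$. Then every letter of $W$ lies in $\langle a \rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{groups}]
A group is an algebra of finite signature, so one direction of (1) is immediate. For the other, let $\mathbb{M} = (\kappa, \mathcal{F})$ be Artinian with $\mathcal{F}$ countable. Following \cite{C, CS}, define $f(X)$ by Definition \ref{generating}(a) when $|\supp(X)| = 1$, and by
\[
f(X) = \Omega_{\cl_{\mathbb{M}}(\supp(X))}
\]
when $|\supp(X)| \geq 2$. In the latter case $X \subseteq f(X)$, and every nonempty $Z \subseteq f(X)$ satisfies $f(Z) \subseteq \Omega_{\cl_{\mathbb{M}}(\supp(Z))} \subseteq f(X)$. Condition (b) follows because finitely generated subalgebras are countable. Condition (c) follows because each element of $\cl_{\mathbb{M}}(\supp(X))$ lies in $\cl_{\mathbb{M}}(\supp(Z))$ for some finite $Z \subseteq X$, which can be enlarged so that $|\supp(Z)| \geq 2$.

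Proposition \ref{embedding} now provides a simple group $G$ of exponent $m$ and cardinality $\kappa$. For $H \leq G$ put
\[
S(H) = \{\alpha < \kappa \mid z_{\alpha} \text{ is conjugate in } G \text{ to an element of } H\}.
\]
The map $S$ preserves inclusion and takes the same value on conjugate subgroups. In the following lemma, the use of clause (iv) is adapted from \cite[Lemma 2.5]{CS}.

\begin{lemma}\label{invariant}
If $H \leq G$ is infinite, then $S(H)$ is a subalgebra of $\mathbb{M}$ and $H$ is conjugate to $\langle \Omega_{S(H)} \rangle$.
\end{lemma}

\begin{proof}
By (i) the group $H$ is not cyclic, so by (ii) we may assume that $H = \langle f(X) \rangle$. Since $H$ is infinite, $|\supp(X)| \geq 2$ and $f(X) = \Omega_A$ for a subalgebra $A$. Clearly $A \subseteq S(H)$, and it remains to prove the reverse inclusion. By (iii) we have $H \cap \Omega = \Omega_A$, so any $G_{\beta}$ which meets $H$ nontrivially lies in $H$.

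Given $\alpha \in S(H)$, take a shortest word $W$ with $z_{\alpha} \in W^{-1}HW$. All elements of the coset $HW$ conjugate $H$ to the same subgroup, and this coset includes each of the cosets $G_{\beta}W$ in (iv). Hence (iv) applies, and $W$ represents an element of the abelian group $G_{\alpha}$. Thus $z_{\alpha} = Wz_{\alpha}W^{-1} \in H \cap \Omega$, and $\alpha \in A$.
\end{proof}

Suppose that $G$ has subgroups $H_0 > H_1 > \cdots$. They are all infinite, so the sets $S(H_n)$ form a descending sequence of subalgebras of $\mathbb{M}$, and $S(H_n) = S(H_{n+1})$ for some $n$. By Lemma \ref{invariant} there is $g \in G$ with $H_{n+1} = g^{-1}H_ng$. Conjugating repeatedly by $g$ gives
\[
H_n > g^{-1}H_ng > \cdots > g^{-m}H_ng^m = H_n,
\]
which is absurd. This proves (1).

A quasicyclic group is Artinian of cardinality $\aleph_0$. So, in view of (1), part (2) will follow once we pass from an Artinian algebra $(\kappa, \mathcal{F})$ of countable signature to one on $\kappa^+$. We use Whaley's construction \cite[Theorem 2.3]{Wh}. Extend the members of $\mathcal{F}$ arbitrarily to $\kappa^+$. Since each $\beta < \kappa^+$ injects into $\kappa$, we can add binary operations $p$ and $q$ with
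\[
p(\beta, \gamma) < \kappa \quad \text{and} \quad q(\beta, p(\beta, \gamma)) = \gamma \qquad \text{whenever } \gamma < \beta < \kappa^+.
\]
Suppose that the resulting algebra has subalgebras $M_0 \supsetneq M_1 \supsetneq \cdots$, with $x_0 < x_1 < \cdots$ as in Lemma \ref{chain}. The sets $M_n \cap \kappa$ are subalgebras of $(\kappa, \mathcal{F})$, so $M_n \cap \kappa = M_{n+1} \cap \kappa$ for some $n$. Then $\xi = p(x_{n+1}, x_n)$ lies in $M_{n+1}$, and therefore so does $x_n = q(x_{n+1}, \xi)$, a contradiction.
\end{proof}

\section{Theorems \ref{negative} and \ref{positive}}\label{secconsistency}

The deductions in this section follow \cite{CS}. For an infinite cardinal $\kappa$, let $\mathrm{Fr}(\kappa)$ say that every algebra of cardinality $\kappa$ and countable signature has an infinite free subset. The proof of Theorem \ref{main} and Theorem \ref{groups}(1) together show that
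\begin{equation}\tag{$\dagger$}
\mathrm{Fr}(\kappa) \iff \text{no group of cardinality } \kappa \text{ is Artinian}.
\end{equation}
We quote two results about $\mathrm{Fr}(\kappa)$. The first sharpens a consistency theorem of Shelah \cite{Sh1}.

\begin{theorem}[{Koepke \cite[2.2 and 4.4]{Koepke}}]\label{koepke}
Over ZFC, $\mathrm{Fr}(\aleph_{\omega})$ is equiconsistent with the existence of a measurable cardinal.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{negative}]
An Artinian group of cardinality at least $\aleph_{\omega}$ has a subgroup of cardinality exactly $\aleph_{\omega}$, which is again Artinian. So by $(\dagger)$, all Artinian groups have cardinality below $\aleph_{\omega}$ if and only if $\mathrm{Fr}(\aleph_{\omega})$ holds. Now apply Theorem \ref{koepke}.
\end{proof}

The relation $\kappa \rightarrow (\omega)^{<\omega}_2$ says that for every $2$-coloring of the finite subsets of $\kappa$ there is an infinite $X \subseteq \kappa$ such that the color of a finite subset of $X$ depends only on its size. The least such $\kappa$, if there is one, is inaccessible (see \cite[\S 1]{Dev}).

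\begin{theorem}[{Devlin and Paris \cite[Theorem 2]{DevPar}}]\label{devlinparis}
If $V = L$, then $\mathrm{Fr}(\kappa)$ holds if and only if $\kappa \rightarrow (\omega)^{<\omega}_2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{positive}]
If ZFC is consistent, it has a model in which $V = L$ and no cardinal is inaccessible: pass to $L$, and cut it off at its first inaccessible if it has one. In this model $\mathrm{Fr}(\kappa)$ fails for every infinite $\kappa$ by Theorem \ref{devlinparis}, so $(\dagger)$ gives an Artinian group of each infinite cardinality. Cyclic groups account for the nonzero finite cardinalities.
\end{proof}

\end{document}
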